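# A short proof of the Banerjee–Durot theorems on distributed isotonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Durot showed that isotonic regression on binned, heterogeneous data has uniform squared risk $O(N^{-2/3})$ and the same Chernoff limit as the full-data estimator. They proved this for both the regression function and its inverse. We give a short proof of all four statements from Doob's $L^2$ inequality and Lindeberg's central limit theorem. The proof uses no empirical process bound, functional limit theorem or argmax theorem. It also removes their restriction on the number and sizes of the subpopulations.

## 1. The theorem

### Setting

Let $(X_i,Y_i)$, $1\le i\le N$, be independent pairs with
$$Y_i=\mu(X_i)+\varepsilon_i,\qquad E[\varepsilon_i\mid X_i]=0,$$
where $X_i\in(0,1]$ has density $p_i$. The laws may depend on both $i$ and $N$. Put
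$$h=N^{-1/3},\qquad f_N(x)=\frac1N\sum_i p_i(x),\qquad v_N(x)=\frac1N\sum_i E[\varepsilon_i^2\mid X_i=x]\,p_i(x).$$
Throughout, for positive constants named as in [2], we assume
$$f_N\ge C_1,\qquad E[\varepsilon_i^2\mid X_i]\le\sigma^2,\qquad C_3\le\frac{\mu(x)-\mu(y)}{y-x}\le C_4\quad(0\le x<y\le1).\tag{1}$$
Let $g$ be the inverse of $\mu$, extended by $g(a)=0$ for $a>\mu(0)$ and $g(a)=1$ for $a<\mu(1)$.

Let $G=\{0,1/K,\dots,1\}$. We also allow $K=\infty$, meaning $G=[0,1]$. Let $\mathcal M$ be the set of nonincreasing functions on $(0,1]$ that are finite linear combinations of the indicators $1_{(0,s]}$, $s\in G$. There are two estimators:

- $\hat\mu$ minimises $\sum_i(Y_i-\psi(X_i))^2$ over $\psi\in\mathcal M$.
- $U(a)$ maximises $S_a(s)=\sum_{i:X_i\le s}(Y_i-a)$ over $s\in G$.

For finite $K$ these are the estimators of [2]. They are computed from the count and the response total in each bin, so the allocation of data to servers plays no role. For $K=\infty$ they are the full-data estimators.

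We allow any measurable maximiser $U(a)$; [2] takes the greatest. Least squares does not determine $\hat\mu$ on empty bins, so a convention is needed there. We allow any measurable minimiser with values in $[\min_iY_i,\max_iY_i]$. Truncating a minimiser gives one. The concave-majorant slopes used in [2] are averages of responses and so lie in this range.

**Theorem.** *Assume (1). There is a constant $C$, depending only on $\sigma,C_1,C_3,C_4$, such that for all $N$ and all $K\ge N^{1/3}$:*

**(a)** $E(U(a)-g(a))^2\le Ch^2$ *for every* $a\in\mathbb R$.

**(b)** $E(\hat\mu(t)-\mu(t))^2\le Ch^2$ *for every* $t\in[2h,1-2h]$.

*Now fix $\mu$ and a point $t\in(0,1)$ at which $\mu$ is differentiable, and put $b=|\mu'(t)|$. Let $N\to\infty$ with $Kh\to\infty$. Suppose there are constants $f,v>0$, and a function $\rho$ with $\rho(M)\to0$ as $M\to\infty$, such that*
$$f_N(t_N)\to f\quad\text{and}\quad v_N(t_N)\to v\qquad\text{whenever }t_N\to t,\tag{2}$$
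$$E[\varepsilon_i^2\,1\{|\varepsilon_i|>M\}\mid X_i]\le\rho(M)\qquad\text{for all }i,N,M.\tag{3}$$
*Let $\mathbb Z=\arg\max_u\{W(u)-u^2\}$, where $W$ is standard two-sided Brownian motion. Then:*

**(c)** *For fixed $x\in\mathbb R$ and $a=\mu(t)+xh$,*
$$N^{1/3}(U(a)-g(a))\Rightarrow\Big(\frac{2\sqrt v}{bf}\Big)^{2/3}\mathbb Z.$$

**(d)** *The direct estimator satisfies*
$$N^{1/3}(\hat\mu(t)-\mu(t))\Rightarrow\Big(\frac{4vb}{f^2}\Big)^{1/3}\mathbb Z.$$

Parts (a)–(d) contain Theorems 3.1, 3.5, 3.6 and 3.7 of [2], respectively:

- Their (A1)–(A3) give (1), and their (A4) gives $Kh\to\infty$. Our constant $C$ is uniform over their class $\mathcal F_1$.
- The uniform convergence in their $\tilde A_2$ and $\tilde A_3$ gives (2), with $f=f_\infty(t)$ and $v=\sigma_\infty^2(t)$.
- Their $\tilde A_4$ gives (3), with $\rho(M)=\sigma^pM^{2-p}$. Their $\tilde A_5$ gives differentiability.

### Previous results

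For the full-data estimator, the Chernoff limit goes back to Brunk [4] and Wright [10]. Banerjee, Durot and Sen [3] proved uniform pointwise risk bounds for i.i.d. data with sub-Gaussian errors. They also showed that averaging isotonic estimators across servers is superefficient, which motivated [2].

The general limit theorems of Anevski and Hössjer [1] and Westling and Carone [9] take weak convergence of a local process as a hypothesis. Han and Kato [7] obtain Berry–Esseen bounds for i.i.d. sub-exponential errors. Mallick, Sarkar and Kuchibhotla [8] treat triangular arrays that are i.i.d. within rows.

For binned, heterogeneous data, the only proof I know is that of Banerjee and Durot [2]. It has three stages:

1. Uniform bounds on the empirical distribution and quantile functions give a quadratic bound on a random drift, and from it (a).
2. A second tail estimate, proved with Rosenthal's inequality, and a truncation argument give (b).
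3. Finite-dimensional convergence, tightness of the local process and an argmax theorem give (c) and (d).

### What is new

The main contribution is the simpler proof. Stages 1 and 2 are replaced by one inequality, Lemma 2, which needs only the number of design points in a single interval. In stage 3, we locate the maximiser by comparing a left maximum with a right maximum. One stopping time reduces that comparison to finitely many points, where the ordinary central limit theorem applies.

The statement also becomes stronger:

- Every observation may have its own law. In [2], every subpopulation must have size $\gg N^{2/3}(\log N)^3$.
- The risk bounds hold for every $N$, with two moments and no upper bound on $f_N$ or $|\mu|$. The proof of (b) in [2] uses $p>2$ moments and keeps $t$ a fixed distance from the boundary.
- The same proof covers the full-data estimator.

The ingredients are classical. Lemma 1 is Groeneboom's switch relation [6]. Lemma 2 adapts the standard bound on an isotonic fit by a maximum of one-sided averages; see Zhang [11]. The stopping-time device is the one Erdős and Kac [5] used for maxima of partial sums.

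### Tools

Besides the Cramér–Wold device and the portmanteau theorem in $\mathbb R^d$, we use two textbook facts about independent centred variables.

- **Doob.** $E\max_{k\le n}(e_1+\dots+e_k)^2\le4\sum_{k\le n}Ee_k^2$.
- **Lindeberg.** If $\sum_iEe_{Ni}^2\to V$ and $\sum_iE[e_{Ni}^21\{|e_{Ni}|>\eta\}]\to0$ for every $\eta>0$, then $\sum_ie_{Ni}\Rightarrow\mathcal N(0,V)$.

We call $X=(X_1,\dots,X_N)$ the design. Given $X$, the errors are independent and centred, with variances at most $\sigma^2$.

## 2. Two lemmas

Let $\hat U(a)$ be the greatest $u\in(0,1]$ with $\hat\mu(u)\ge a$, or $0$ if there is none. Then $\hat U(a)\in G$, and for $t\in(0,1]$,
$$\hat\mu(t)\ge a\iff\hat U(a)\ge t.\tag{4}$$

**Lemma 1.** *For every $a$, the point $\hat U(a)$ maximises $S_a$ over $G$.*

*Proof.* Let $u=\hat U(a)$, $s\in G$ and $\chi=1_{(0,s]}-1_{(0,u]}$. Either $u\in\{0,1\}$ or $\hat\mu$ jumps down at $u$. Hence $\hat\mu+\eta\chi\in\mathcal M$ for small $\eta>0$, and minimality gives
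$$\sum_i(Y_i-\hat\mu(X_i))\chi(X_i)\le0.$$
By (4), $(\hat\mu-a)\chi\le0$ everywhere. Therefore $S_a(s)-S_a(u)=\sum_i(Y_i-a)\chi(X_i)\le0$. ∎

**Lemma 2.** *Fix $s\in G$ and $t\in[0,1]$ with $t\ne s$. Let $n$ be the number of design points between $s$ and $t$, and put $\lambda=C_1N|t-s|$. There is a random variable $D\ge0$ with*
$$P(n=0)\le e^{-\lambda},\qquad ED^2\le32\sigma^2/\lambda,\tag{5}$$
*such that, almost surely on $\{n\ge1\}$, for every $a$ and every maximiser $u$ of $S_a$ over $G$,*
$$s<t\le u\ \Longrightarrow\ a\le\mu(s)+D,\qquad\quad u\le t<s\ \Longrightarrow\ a\ge\mu(s)-D.\tag{6}$$

*Proof.* Almost surely the design points are distinct and differ from $s$ and $t$. List those on the same side of $s$ as $t$, in order of increasing distance from $s$. Let $e_1,e_2,\dots$ be their errors, followed by zeros. Put $n'=\max(n,1)$ and
$$D=\sup_{k\ge n'}\frac{|e_1+\dots+e_k|}{k}.$$

Suppose $n\ge1$. If $s<t\le u$, then $(s,u]$ contains exactly the first $k$ listed points for some $k\ge n$, and $\mu\le\mu(s)$ there. So
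$$0\le S_a(u)-S_a(s)\le k(\mu(s)-a+D).$$
If $u\le t<s$, the same reasoning on $(u,s]$ gives
$$0\ge S_a(s)-S_a(u)\ge k(\mu(s)-a-D).$$
This proves (6).

Given $X$, apply Doob's inequality on each range $2^jn'\le k\le2^{j+1}n'$:
$$E[D^2\mid X]\le\sum_{j\ge0}\frac{4\sigma^2\,2^{j+1}n'}{(2^jn')^2}=\frac{16\sigma^2}{n'}\le\frac{32\sigma^2}{n+1}.$$
The count $n$ is a sum of independent Bernoulli variables whose means $\pi_i$ add up to at least $\lambda$. Thus, for $0\le z\le1$,
$$Ez^n=\prod_i\big(1-\pi_i(1-z)\big)\le e^{-\lambda(1-z)}.$$
Taking $z=0$ bounds $P(n=0)$. Integrating over $z\in[0,1]$ gives $E[1/(n+1)]\le1/\lambda$, which bounds $ED^2$. ∎

## 3. The risk bounds

Since $1/K\le h$, every closed subinterval of $[0,1]$ of length $h$ meets $G$.

**Proof of (a).** Let $\theta=g(a)$ and $y\ge h$. We bound $P(U(a)\ge\theta+3y)$, and may assume $\theta+3y\le1$. Then $\theta<1$, so $\mu(\theta)\le a$.

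Apply Lemma 2 with $s\in G\cap[\theta+y,\theta+2y]$ and $t=\theta+3y$. Here $a-\mu(s)\ge C_3y$ and $\lambda\ge C_1Ny$. Using $e^{-\lambda}\le1/\lambda$ and $y\le1$, we get
$$P(U(a)\ge\theta+3y)\le P(n=0)+P(D\ge C_3y)\le\frac{Bh^3}{y^3},\qquad B=\frac{1+32\sigma^2/C_3^2}{C_1}.$$
Taking $s\in G\cap[\theta-2y,\theta-y]$ and $t=\theta-3y$ gives the same bound for $P(U(a)\le\theta-3y)$. Hence
$$E(U(a)-\theta)^2\le9\Big(h^2+\int_h^\infty2y\,\frac{2Bh^3}{y^3}\,dy\Big)=9(1+4B)h^2.\qquad∎$$

**Proof of (b).** Apply Lemma 2 with $s\in G\cap[t-2h,t-h]$, so that $\lambda\ge C_1/h^2$.

On $\{n\ge1\}$, take $a=\hat\mu(t)$ and $u=\hat U(a)\ge t$. Lemma 1 and (6) give
$$\hat\mu(t)-\mu(t)\le2C_4h+D.$$
On $\{n=0\}$, use $(\hat\mu(t)-\mu(t))^2\le\sum_i(Y_i-\mu(t))^2$. Given $X$, this sum has mean at most $N(\sigma^2+C_4^2)$. By (5),
$$E(\hat\mu(t)-\mu(t))_+^2\le8C_4^2h^2+\frac{64\sigma^2h^2}{C_1}+(\sigma^2+C_4^2)\,h^{-3}e^{-C_1/h^2}.$$
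Since $e^{-C_1/h^2}\le6h^6/C_1^3$, the right side is at most a constant times $h^2$.

For the negative part, take $s\in G\cap[t+h,t+2h]$. Every $a>\hat\mu(t)$ has $\hat U(a)<t$. Letting $a\downarrow\hat\mu(t)$ in (6) gives $\mu(t)-\hat\mu(t)\le2C_4h+D$ on $\{n\ge1\}$, and the same bound follows. ∎

## 4. The limit laws

Let $a=\mu(t)+xh$ and $\theta=g(a)$. Take $N$ large enough that $\mu(\theta)=a$ and $Kh\ge1$. By (1), $\theta-t=O(h)$. Differentiability at $t$ then gives, for each fixed $w$,
$$\frac{t-\theta}{h}\to\frac xb,\qquad\frac{\mu(\theta+hw)-a}{h}\to-bw.\tag{7}$$
The second ratio is at most $C_4|w|$ in absolute value.

Let $r(y)$ be the least point of $G$ that is at least $y$. Define
$$\xi_i=\frac{r(X_i)-\theta}{h},\qquad H_N(u)=h\sum_i(Y_i-a)\big(1\{\xi_i\le u\}-1\{\xi_i\le0\}\big).$$
For $s\in G$, the value $H_N((s-\theta)/h)$ equals $hS_a(s)$ plus a term that does not depend on $s$. The step function $H_N$ takes no other values. Hence
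$$T_N=(U(a)-\theta)/h$$
maximises $H_N$ over $\mathbb R$. By (a), $ET_N^2\le C$.

We compare $H_N$ with
$$H(u)=\sqrt v\,W(u)-bfu^2/2.$$
This process is continuous and tends to $-\infty$ as $|u|\to\infty$, so it has a maximiser $T$. The maximiser is almost surely unique. Indeed, for rationals $p<q$, the difference $\sup_{u\ge q}H-\sup_{u\le p}H$ is the nondegenerate Gaussian $H(q)-H(p)$ plus an independent term, so it is almost surely nonzero.

By Brownian scaling, $T$ has the law of $(2\sqrt v/(bf))^{2/3}\mathbb Z$. So (c) says that $T_N\Rightarrow T$.

### Step 1. Finite-dimensional convergence

Let $\phi$ be a finite linear combination of indicators of bounded intervals. We claim that
$$h^2\sum_i\phi(\xi_i)\xrightarrow{P}f\int\phi,\qquad h\sum_i(\mu(X_i)-a)\phi(\xi_i)\xrightarrow{P}-bf\int w\phi(w)\,dw,\tag{8}$$
$$h\sum_i\varepsilon_i\phi(\xi_i)\Rightarrow\mathcal N\Big(0,\ v\int\phi^2\Big).\tag{9}$$

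Write $\phi_N(w)$ for the value of $\phi(\xi_i)$ when $X_i=\theta+hw$, and put $\phi_N(w)=0$ if $\theta+hw\notin(0,1]$. Rounding moves $w$ by at most $1/(Kh)\to0$. So $\phi_N\to\phi$ almost everywhere, and the $\phi_N$ are uniformly bounded and vanish outside a fixed bounded interval.

Since $Nh^3=1$, the means of the two sums in (8) and the variance of the sum in (9) are
$$\int\phi_N(w)f_N(\theta+hw)\,dw,\qquad\int\frac{\mu(\theta+hw)-a}{h}\,\phi_N(w)f_N(\theta+hw)\,dw,\qquad\int\phi_N(w)^2v_N(\theta+hw)\,dw.$$
By (2), $f_N(\theta+hw)\to f$ and $v_N(\theta+hw)\to v$ uniformly for bounded $w$. With (7), dominated convergence gives the three required limits.

The summands in (8) are independent and uniformly $O(h^2)$, so both sums have variance $O(Nh^4)=O(h)$. This proves (8). For $\phi\ne0$, (3) bounds the Lindeberg sum in (9) by
$$\rho\Big(\frac{\eta}{h\sup|\phi|}\Big)\cdot h^2\sum_iE\phi(\xi_i)^2\to0.$$
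This proves (9).

Every linear combination of values of $H_N$ has the form $h\sum_i(Y_i-a)\phi(\xi_i)$. The same combination of values of $H$ is normal, with mean $-bf\int w\phi(w)\,dw$ and variance $v\int\phi^2$. By (8), (9) and Cramér–Wold, the finite-dimensional distributions of $H_N$ converge to those of $H$.

### Step 2. Finitely many points suffice

Fix $c\in\mathbb R$ and an integer $k\ge|c|+1$. The mesh points $u_j=c+j/k^3$, $|j|\le k^4$, cut $(c-k,c+k]$ into cells $(u_{j-1},u_j]$. For a function $z$, put
$$L_k(z)=\max_{j\le0}z(u_j),\qquad R_k(z)=\max_{j\ge0}z(u_j).$$
We claim that
$$\limsup_{N\to\infty}P\Big(c\le T_N\le c+k,\ \ R_k(H_N)<L_k(H_N)-\frac1k\Big)\le\frac{\sigma^2f}{k}+\frac{4C_4^2f^2}{k^2}.\tag{10}$$

Condition on $X$. Then $H_N$ has independent increments and jumps only at the fixed points $\xi_i$. Choose a finite set $A\subset[c,c+k]$, depending only on $X$, on which $H_N$ takes every value that it takes on $[c,c+k]$. Let $\tau$ be the first $u\in A$ with $H_N(u)\ge L_k(H_N)$, if there is one. For $u\in A$, let $u'$ be the first mesh point at or after $u$, and put
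$$\Delta_u=H_N(u')-H_N(u).$$

On the event in (10), $\tau$ exists because $T_N$ is a maximiser, and $\Delta_\tau<-1/k$. The event $\{\tau=u\}$ involves only differences of values of $H_N$ on $(-\infty,u]$, so it is independent of $\Delta_u$ given $X$. The event in (10) therefore has conditional probability at most
$$\sum_{u\in A}P(\tau=u\mid X)\,P(|\Delta_u|>1/k\mid X)\le k^2\max_{u\in A}E[\Delta_u^2\mid X].$$

Let $q_N$ be $h^2$ times the largest number of the $\xi_i$ in one cell. Each $\Delta_u$ is a sum of at most $q_N/h^2$ terms $h(Y_i-a)$. For these terms,
$$|\mu(X_i)-a|\le C_4\big(h|\xi_i|+1/K\big)\le2C_4kh.$$
Adding the variance and the squared mean gives
$$E[\Delta_u^2\mid X]\le\sigma^2q_N+(2C_4kq_N)^2.$$
The number of cells does not depend on $N$, so (8) gives $q_N\to f/k^3$ in probability. Conditional probabilities are at most $1$, so bounded convergence yields (10).

### Step 3. Conclusion

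By Chebyshev's inequality, $P(T_N>c+k)\le C/(c+k)^2$. Combine this with (10), Step 1 and the portmanteau theorem:
$$\limsup_{N\to\infty}P(T_N\ge c)\le P\big(R_k(H)\ge L_k(H)-1/k\big)+O(1/k).$$
Let $k\to\infty$. By continuity, $R_k(H)\to\sup_{u\ge c}H$ and $L_k(H)\to\sup_{u\le c}H$ almost surely. Since $T$ is the unique maximiser,
$$\limsup_{N\to\infty}P(T_N\ge c)\le P\Big(\sup_{u\ge c}H\ge\sup_{u\le c}H\Big)=P(T\ge c).$$

Independence of increments holds in both directions. So Step 2 also applies when we scan $[c-k,c]$ from right to left, with $L_k$ and $R_k$ exchanged. This gives
$$\limsup_{N\to\infty}P(T_N\le c)\le P(T\le c).$$
The two inequalities imply $P(T_N\le c)\to P(T\le c)$ whenever $P(T=c)=0$. This proves (c).

For (d), take $U(a)=\hat U(a)$, as Lemma 1 allows. By (4), (7) and (c),
$$P\big(N^{1/3}(\hat\mu(t)-\mu(t))\ge x\big)=P\Big(T_N\ge\frac{t-\theta}{h}\Big)\to P(bT\ge x)$$
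whenever $P(bT=x)=0$. Since $b\,(2\sqrt v/(bf))^{2/3}=(4vb/f^2)^{1/3}$, this proves (d). ∎
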